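\documentclass[a4paper,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\BN}{\mathsf{B}_N}
\newcommand{\GN}{\mathsf{G}_N}
\newcommand{\HXY}{\mathcal{H}_{X|Y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\tp}{top}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{Polarization and Its Speed for Processes with Long Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Ar\i kan's transform of a stationary process. We show that all $\alpha$-mixing processes polarize, as do all finite-alphabet stationary codings of i.i.d.\ processes, whereas a process with a trivial tail may not. We then bound the speed of polarization of both the low-entropy and the high-entropy set in terms of the decay of memory, and give matching examples. In particular, we disprove the conjecture of \c Sa\c so\u glu and Tal that the high-entropy set of a promptly $\psi$-mixing process polarizes at rate roughly $2^{-\sqrt N}$. We prove instead the rate $o(1/N)$, which is enough for a coding theorem.
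\end{abstract}

\section{Introduction}

Coding theorems for polar codes rest on two facts. The first is that Ar\i kan's transform~\cite{Arikan} turns most bits into nearly deterministic or nearly uniform ones. The second is that it does so quickly~\cite{AT}. Speed on the low-entropy set makes decoding reliable, and speed on the high-entropy set lets an encoder imitate a prescribed input distribution~\cite{HY}.

For processes with memory, polarization was first proved in~\cite[Chapter 5]{Thesis}. \c Sa\c so\u glu and Tal~\cite{ST} extended it to finite-alphabet $\psi$-mixing processes with $\psi_0<\infty$, and showed that their low-entropy set polarizes as fast as in the memoryless case. They conjectured the same for the high-entropy set, and gave a process of period four that does not polarize. Shuval and Tal proved the conjecture for processes driven by a finite irreducible aperiodic Markov chain~\cite{Fast}, and later treated periodic chains, for which an odd period does no harm~\cite{Periodic}. Finite-state models are also studied, with a modified transform, in~\cite{GNS}. We know of no earlier resolution of the conjecture.

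The $\psi$-mixing condition is restrictive. It is not satisfied, for example, by a Gauss--Markov fading process. We therefore ask how much mixing polarization needs, and which features of the memory determine its speed.

We first show that $\alpha$-mixing, with no rate and with any output alphabet, suffices for polarization, and that the next weaker classical condition, tail triviality, does not. We then bound the speed on both sets. The high-entropy set turns out to be sensitive to the dependence across an \emph{observed} gap, which mixing conditions barely control. As a result the conjecture is false, no matter how fast $\psi_k$ is required to approach $1$. It becomes true when this dependence decays quickly, and a weaker form that suffices for coding always holds.

\section{Setting}

Throughout, $(X_t,Y_t)$, $t\in\mathbb Z$, is stationary, $X_t$ is binary, and $Y_t$ lies in a standard Borel space $\mathcal Y$. Logarithms are to base two. For $N=2^n$ we put $U_1^N=X_1^N\BN\GN$, where $\BN$ is the bit-reversal matrix and $\GN=\big(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\big)^{\otimes n}$. We also put
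\[
Q_i=(U_1^{i-1},Y_1^N)\;,\qquad \HXY=\lim_{N\to\infty}\tfrac1N H(X_1^N|Y_1^N)\;,
\]
and write $\mathcal H_X$ when there is no side information. The limiting fraction of indices $1\le i\le N$ having a given property is denoted by $\fr[\,\cdot\,]$. The process \emph{polarizes} if, for all $0<\epsilon<1$,
\[
\fr[H(U_i|Q_i)>1-\epsilon]=\HXY\;,\qquad \fr[H(U_i|Q_i)<\epsilon]=1-\HXY\;.
\]

For a bit $U$ and an observation $Q$, the \emph{bias} is $\xi=E[(-1)^U|Q]$. Let $h_2$ be the binary entropy function and $\phi(x)=h_2(\frac{1-x}2)$. The conditional entropy, the Bhattacharyya parameter and the optimal error probability are $H=E\phi(\xi)$, $Z=E\sqrt{1-\xi^2}$ and $P_e=E(1-|\xi|)/2$. The standard bounds $Z^2\le H\le Z$ (see~\cite[Lemma 1]{Fast}) and Jensen's inequality give
\begin{equation}\label{eq:params}
2P_e\le H\le Z\le2\sqrt{P_e}\;,\qquad \tfrac12E\xi^2\le1-Z\le1-H\le2(1-Z)\;.
\end{equation}

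We measure memory on a stationary process $W_t=(X_t,Y_t,S_t)$, where $S_t$ is an optional hidden component in a standard Borel space. Fix any constant $\psi\ge1$, and define
\begin{align*}
a(k)&=\sup\big\{\Pr(A\cap B)-\psi\Pr(A)\Pr(B):\ A\in\sigma(W_{-\infty}^0),\ B\in\sigma(W_{k+1}^\infty)\big\}\;,\\
M(k)&=I(W_{-\infty}^0;W_{k+1}^\infty|W_1^k)\;.
\end{align*}
For $\psi=1$, the first quantity is the usual coefficient $\alpha(k)$, and the process is \emph{$\alpha$-mixing} if $\alpha(k)\to0$. As in~\cite{ST}, it is \emph{$\psi$-mixing} if $\Pr(A\cap B)\le\psi_k\Pr(A)\Pr(B)$ for the same events, with $\psi_k\to1$. It is \emph{promptly} $\psi$-mixing if, in addition, $\psi_0<\infty$ and $\mathcal Y$ is finite.

The number $M(0)$ is the information between past and future. If it is finite, then $M(k)=M(0)-I(W_{-\infty}^0;W_1^k)$ decreases to $0$. If $W$ is a finite Markov chain, then $M(0)<\infty$, $M(1)=0$, and $a\equiv0$ for a large enough $\psi$.

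\begin{defi}[Block ergodic]
Let $v(N,T)$ be the supremum, over measurable $[0,1]$-valued $f$, of the variance of
$\frac1T\sum_{t=1}^Tf\big((X,Y)_{(t-1)N+1}^{tN}\big)$.
The process is \emph{block ergodic} if $\inf_T\limsup_n v(2^n,T)=0$.
\end{defi}

Every $\alpha$-mixing process is block ergodic, since $v(N,T)\le3/T+\alpha(N)$. So is every process driven by a finite irreducible chain of odd period $d$. Indeed, given the phase, non-adjacent blocks are asymptotically independent, and when $d$ divides $T$ the conditional mean of the average does not depend on the phase.

\section{Main Results}

Our first theorem contains \cite[Theorem 1]{ST}. Its first part, on the realized entropies, has no hypothesis at all.

\begin{theo}[Polarization]\label{thm:weak}
Let $(X_t,Y_t)$ be stationary.
\begin{enumerate}[(a)]
\item For $0<\epsilon<1$, the random variables $\hat H_i=h_2(\Pr(U_i=1|Q_i))$ satisfy
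\[
\frac1N\sum_i\Pr(\hat H_i>1-\epsilon)\to\HXY\;,\qquad\frac1N\sum_i\Pr(\hat H_i<\epsilon)\to1-\HXY\;.
\]
\item If the process is block ergodic, and in particular if it is $\alpha$-mixing, then it polarizes.
\item If $\mathcal Y$ is finite and the process is a stationary coding of an $\alpha$-mixing process, then it polarizes.
\end{enumerate}
\end{theo}

Here a stationary coding is any measurable map that commutes with the shift. One might now guess that periodicity is the only obstacle for an ergodic process. It is not: a process with a trivial tail is mixing in the ergodic-theoretic sense, and so has no periodicity of any kind.

\begin{theo}[A trivial tail is not enough]\label{thm:K}
For every $\epsilon>0$ there is a stationary binary source such that $\bigcap_k\sigma(X_k^\infty)$ is trivial and
\[
\lim_{N\to\infty}\frac1N\sum_i\Big|H(U_i|U_1^{i-1})-\frac12\Big|\le\epsilon\;.
\]
\end{theo}

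The next two theorems concern speed. In both, $\gamma>0$, $c>0$, $\epsilon>0$ and $0<\beta<\min\{\gamma,1/2\}$.

\begin{theo}[Speed on the low-entropy set]\label{thm:low}
Suppose that $(X_t,Y_t)$ polarizes.
\begin{enumerate}[(a)]
\item If $a(k)=O(2^{-k^\gamma})$, then $\fr[Z(U_i|Q_i)<2^{-N^\beta}]=1-\HXY$.
\item If $a(k)=o(k^{-c})$, then $\fr[P_e(U_i|Q_i)<\epsilon N^{-c}]=1-\HXY$.
\end{enumerate}
\end{theo}

\begin{theo}[Speed on the high-entropy set]\label{thm:high}
Suppose that $(X_t,Y_t)$ polarizes and that $M(0)<\infty$.
\begin{enumerate}[(a)]
\item If $a(k)+M(k)=O(2^{-k^\gamma})$, then $\fr[1-Z(U_i|Q_i)<2^{-N^\beta}]=\HXY$.
\item If $a(k)+M(k)/k=o(k^{-c})$, then $\fr[1-Z(U_i|Q_i)<\epsilon N^{-c}]=\HXY$.
\end{enumerate}
\end{theo}

Theorem~\ref{thm:low}(a) contains \cite[Theorem 2]{ST}. It also covers geometrically ergodic Markov chains on general state spaces, for which $\alpha(k)$ decays exponentially~\cite{Bradley}. Theorem~\ref{thm:high}(a) contains the main result of~\cite{Fast}.

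\begin{coro}[$\psi$-mixing processes]\label{cor:psi}
Let $(X_t,Y_t)$ be $\psi$-mixing, possibly with $\psi_0=\infty$. Then it polarizes, and:
\begin{enumerate}[(a)]
\item $\fr[Z(U_i|Q_i)<2^{-N^\beta}]=1-\HXY$ for all $0<\beta<1/2$.
\item If $\mathcal Y$ is finite, or more generally if $M(0)<\infty$, then $\fr[1-Z(U_i|Q_i)<\epsilon/N]=\HXY$ for all $\epsilon>0$.
\item There are index sets $\mathcal I_N$ with $|\mathcal I_N|/N\to\mathcal H_X-\HXY$ such that
\[
\sum_{i\in\mathcal I_N}P_e(U_i|Q_i)\to0\;,\qquad\sum_{i\in\mathcal I_N}\big(1-H(U_i|U_1^{i-1})\big)\to0\;.
\]
\end{enumerate}
\end{coro}

The first sum in (c) bounds the error probability of successive cancellation. The second is the relative entropy incurred by making the bits in $\mathcal I_N$ uniform. Hence the scheme of Honda and Yamamoto~\cite{HY}, with shared randomness, achieves the information rate. We make no claim about its complexity in this generality.

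Conjecture 3 of~\cite{ST} asserts that $\fr[1-Z(U_i|Q_i)<2^{-N^\beta}]=\HXY$ for all promptly $\psi$-mixing processes and all $\beta<1/2$. It fails for every $\beta>0$.

\begin{theo}[The high-entropy set may polarize slowly]\label{thm:false}
Each of the following holds for some promptly $\psi$-mixing process with $\HXY>0$.
\begin{enumerate}[(a)]
\item There is no side information, and $1-Z(U_i|U_1^{i-1})\ge N^{-6}/32$ for all $N$ and all $i<N$.
\item $\fr[1-Z(U_i|Q_i)>N^{-c}]=1$ for all $c>\kappa$, where $\kappa=2-\frac12\log3=1.2075\ldots$
\item For a prescribed positive sequence $\eta_k$ we have $\psi_k\le1+\eta_k$, and (b) holds along a subsequence of blocklengths.
\item For a prescribed $\gamma>0$ we have $M(k)=O(2^{-k^\gamma})$, and $\fr[1-Z(U_i|Q_i)>2^{-3N^\gamma}]=1$.
\end{enumerate}
\end{theo}

\begin{theo}[Sharpness]\label{thm:sharp}
\leavevmode
\begin{enumerate}[(a)]
\item Let $\tau(k)=\frac12(k+1)^{-c}$ with $c>0$, or $\tau(k)=\frac122^{-k^\gamma}$ with $0<\gamma\le1$. There are two processes with $\alpha(k)\le2\tau(k)$, $M(0)<\infty$, $M(1)=0$ and $0<\HXY<1$, such that for all $i$ and $N$ the first has $P_e(U_i|Q_i)\ge\tau(N)/4$ and the second has $1-Z(U_i|Q_i)\ge\tau(N)/2$.
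\item Let $\eta_N\to0$. There is a process with infinite $\mathcal Y$, $\psi_1=1$, $M(0)<\infty$ and $\HXY>0$, such that $\fr[1-Z(U_i|Q_i)\ge\eta_N/N]=1$ along a subsequence of blocklengths.
\end{enumerate}
\end{theo}

The exponent $1/2$ cannot be exceeded even without memory~\cite{AT}. Thus the exponents $\min\{\gamma,1/2\}$ and $c$ in Theorems~\ref{thm:low} and~\ref{thm:high} are optimal, and $o(1/N)$ is the exact rate for the class of $\psi$-mixing processes with $M(0)<\infty$. For the subclass with finite $\mathcal Y$, the worst-case exponent lies between $1$ and $\kappa$. We have not determined it.

\section{Notation}

We label an index $i$ by the binary expansion $\bb=b_1\cdots b_n$ of $i-1$, and let $|\bb|$ be its number of ones. The $t$th \emph{block} is the interval $[(t-1)N+1,tN]$. The analogs of $U_i$ and $Q_i$ for this block are $U_t^\bb$ and $Q_t^\bb$, and we drop the subscript when $t=1$. The parameters of this pair are $H^\bb$, $Z^\bb$ and $P_e^\bb$.

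The transform is recursive. For $L=2^\ell$, the vector $(U^{\bb\cc})_{\cc\in\{0,1\}^\ell}$ is the length-$L$ transform of $(U_1^\bb,\dots,U_L^\bb)$, and
\begin{equation}\label{eq:rec}
Q^{\bb\cc}\quad\text{is equivalent to}\quad\big(Q_1^\bb,\dots,Q_L^\bb,(U^{\bb\cc'})_{\cc'<\cc}\big)\;.
\end{equation}
Let $B_1,B_2,\dots$ be fair bits, independent of each other and of the process, and put $H_n=H^{B_1\cdots B_n}$. The number
\begin{equation}\label{eq:delta}
\delta^\bb=2H^\bb-H^{\bb0}-H^{\bb1}=E\,D\big(P_{U_1^\bb U_2^\bb|Q_1^\bb Q_2^\bb}\,\big\|\,P_{U_1^\bb|Q_1^\bb}\times P_{U_2^\bb|Q_2^\bb}\big)
\end{equation}
is nonnegative. Hence, as observed in~\cite{ST}, $H_n$ is a bounded supermartingale. It converges a.s.\ and in $L^1$ to a limit $H_\infty$ of mean $\HXY$. The process polarizes if and only if $H_\infty\in\{0,1\}$ a.s.

To a nonzero binary polynomial $f=\sum_{i<N}f_iz^i$ we attach the parity $\langle f,X\rangle=\sum_if_iX_{i+1}$. It is a sum of some of the $U^\bb$, in a unique way, and $\tp(f)$ denotes the largest $\bb$ that occurs. The following lemma is proved in the appendix. Its first three parts are standard.

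\begin{lemm}\label{lem:weights}
Let $\bb\in\{0,1\}^n$.
\begin{enumerate}[(a)]
\item If the first nonzero entry of $x\BN\GN$ has index $\bb$, then $x$ has weight at least $2^{|\bb|}$.
\item If $\tp(f)=\bb$, then $f$ has weight at least $2^{n-|\bb|}$.
\item $U^\bb=\langle z^s(1+z)^{N-1-s},X\rangle$, where $s=\sum_mb_m2^{m-1}$.
\item If $\bb$ ends in exactly $r$ ones, then $\tp(z^s(1+z)^j)=\bb$ for at least $3^{|\bb|-r}$ pairs $s,j\ge0$ with $s+j<N$.
\end{enumerate}
\end{lemm}

\section{Proof of Theorem~\ref{thm:weak}}

The proof in~\cite{ST} identifies erasures that are synchronized between adjacent blocks as the obstacle to polarization. We show that every stationary process ends up as such a synchronized erasure channel. It then remains to ask whether the erasure event is random.

\begin{IEEEproof}[Proof of (a) and (b)]
Take $\bb=B_1\cdots B_n$, so that expectations are over both the index and the process. Let $\xi_t$ be the bias of $U_t^\bb$ given $Q_t^\bb$, and let $\xi^-$ be the bias of $U^{\bb0}$ given $Q^{\bb0}$. Since $H_n$ converges in $L^1$, both $E\delta^\bb$ and $E|H^{\bb0}-H^\bb|$ tend to $0$. By \eqref{eq:delta} and Pinsker's inequality, $E(\xi^--\xi_1\xi_2)^2\le2E\delta^\bb\to0$. As $\phi$ is uniformly continuous, it follows that
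\[
E\Big[\phi(\xi_1\xi_2)-\frac{\phi(\xi_1)+\phi(\xi_2)}2\Big]\to0\;.
\]
Now $\phi(x)$ is strictly decreasing in $|x|$. The bracket is therefore a nonnegative continuous function that vanishes only when $(|\xi_1|,|\xi_2|)$ is $(0,0)$ or $(1,1)$. By compactness, the distance to these two points tends to $0$ in probability. With $A_t=\one\{|\xi_t|<1/2\}$ we get
\begin{equation}\label{eq:sync}
E|\phi(\xi_1)-A_1|\to0\;,\qquad\Pr(A_1\ne A_2)\to0\;.
\end{equation}
Since $E\phi(\xi_1)\to\HXY$, this proves (a).

For (b), put $p=\Pr(A_1=1|\bb)$. Comparing $A_1$ with the average of $A_1,\dots,A_T$ gives
\[
2E[p(1-p)]=E|A_1-p|\le T\Pr(A_1\ne A_2)+\sqrt{v(N,T)}\;.
\]
By \eqref{eq:sync} and block ergodicity, $E[p(1-p)]\to0$. Also by \eqref{eq:sync}, $E|H_n-p|\to0$. Thus $H_\infty\in\{0,1\}$ a.s.
\end{IEEEproof}

For (c), we show that $H_\infty$ depends continuously on the process.

\begin{lemm}\label{lem:dbar}
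Let $(X_t,Y_t)$ and $(X'_t,Y'_t)$ be jointly stationary, with the same finite $\mathcal Y$, and suppose they differ at time $0$ with probability $d$. Then $E|H_\infty-H'_\infty|\le2\big(h_2(d)+d\log(2|\mathcal Y|)\big)$.
\end{lemm}

\begin{IEEEproof}
Let $\tilde Y_t=(Y_t,Y'_t,X_t+X'_t)$. By linearity, $(X,\tilde Y)$ and $(X',\tilde Y)$ have the same entropy process $\tilde H_n$, and $\tilde H_n\le\min\{H_n,H'_n\}$. By the chain rule and Fano's inequality,
\[
E[H_n-\tilde H_n]=\tfrac1NI(X_1^N;\tilde Y_1^N|Y_1^N)\le H(\tilde Y_0|Y_0)\le h_2(d)+d\log(2|\mathcal Y|)\;.
\]
The same bound holds for $H'_n$. Add the two and let $n\to\infty$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of (c)]
A stationary coding into a finite alphabet can be approximated, with $d$ arbitrarily small, by codings that use a finite window. These are $\alpha$-mixing, so they polarize by (b). By Lemma~\ref{lem:dbar}, $H_\infty$ is an $L^1$ limit of $\{0,1\}$-valued random variables.
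\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:K}}

The source will be $X_t=\sigma_t^0D_t$, where the $D_t$ are independent fair bits and $\sigma^0$ is an independent stationary binary pattern. If the pattern is all zeros or all ones with equal probability, then the source does not polarize, but it is not ergodic. If the pattern switches slowly, the source does polarize, but the resulting high-entropy set depends on the switching rate. By averaging over many very different rates we return close to the value $1/2$, and we then repeat this step indefinitely.

For a stationary law $\mu$ of $\sigma^0$, let $F(\mu)$ be the limit $H_\infty$ of the source with side information $Y=\sigma^0$. Given the pattern, the $X_t$ are independent. Hence $\delta^\bb=0$ and $E[F(\mu)|B_1^n]=H_n$. Moreover, each $H^\bb$ is the $\mu$-average of a function of $N$ pattern symbols. It follows that $F$ is affine, and that weak convergence of $\mu$ implies weak convergence of $F(\mu)$ in $L^2$.

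Fix $0<\lambda\le1/2$ with $h_2(\lambda)\le\epsilon/2$. Let $m_0=2$, and choose integers $m_k$ with $\sum_{k\ge1}\sqrt{2/m_k}\le\epsilon/2$. Write $[m]=\{0,\dots,m-1\}$. For $k\ge1$ and $j\in[m_k]$, let $\zeta^{k,j}$ be independent stationary Markov chains on $[m_{k-1}]$. At each time, $\zeta^{k,j}$ is redrawn uniformly with probability $\lambda_{k,j}\in(0,2^{-k}\lambda]$, and otherwise keeps its value. A sequence $\sigma^K$ with values in $[m_K]$ determines a pattern through
\begin{equation}\label{eq:select}
\sigma_t^{k-1}=\zeta_t^{k,\sigma_t^k}\;,\qquad k=K,\dots,1\;.
\end{equation}
Let $\mu_{K,j}$ be the law of $\sigma^0$ when $\sigma^K\equiv j$, and let $\mu_K$ be the average of these laws over $j$. Note that $F(\mu_0)=1/2$.

\begin{lemm}\label{lem:BS}
The rates $\lambda_{k,j}$ can be chosen so that $\|F(\mu_K)-F(\mu_{K-1})\|_2\le\sqrt{2/m_K}$ for all $K\ge1$.
\end{lemm}

\begin{IEEEproof}
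We use the averaging argument of the Banach--Saks theorem. Suppose the rates below level $K$ are fixed. As $\lambda_{K,j}\to0$ we have $\mu_{K,j}\to\mu_{K-1}$ weakly, so $d_j=F(\mu_{K,j})-F(\mu_{K-1})$ tends weakly to $0$. We may thus pick the $\lambda_{K,j}$ one at a time so that $|E[d_jd_{j'}]|\le1/m_K$ for all $j'<j$. Since $|d_j|\le1$, the average of the $d_j$ has squared norm at most $2/m_K$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:K}]
Consider the joint law of all the chains and of $\sigma^0,\dots,\sigma^{K'}$, when $\sigma^{K'}$ is an independent uniform constant. Take a weak limit point as $K'\to\infty$. The limit is stationary and satisfies \eqref{eq:select} for all $k$. It also inherits two properties, for every $K$. First, $\sigma^K$ is independent of the chains of levels at most $K$. Second, $\Pr(\sigma_0^K\ne\sigma_1^K)\le\sum_{k>K}2^{-k}\lambda=2^{-K}\lambda$.

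The law $\mu$ of the limiting pattern is a limit point of the $\mu_K$. By Lemma~\ref{lem:BS} and weak lower semicontinuity of the norm, $\|F(\mu)-1/2\|_2\le\epsilon/2$. Removing the side information can only increase each $H^\bb$. The mean increase is, in the limit, at most the entropy rate of $\sigma^0$, which is at most $h_2(\lambda)\le\epsilon/2$. This proves the bound in the theorem.

Now let $B$ be a tail event of $X$, let $A\in\sigma(X_1^r)$, and fix $K\ge1$. Given the whole sequence $\sigma^K$, each $X_t$ is a function of $D_t$ and of the $\zeta_t^{k,j}$ with $k\le K$. These variables form a finite irreducible aperiodic chain, whose tail is trivial. Hence $B$ coincides a.s.\ with an event determined by $\sigma^K$.

With probability at least $1-r2^{-K}$, the sequence $\sigma^K$ is constant on $[1,r]$. In that case $\Pr(A|\sigma^K)$ is within $r2^{-K}$ of the probability $p$ of $A$ under the pattern law $\mu_{K-1}$. Therefore
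\[
|\Pr(A\cap B)-\Pr(A)\Pr(B)|\le E\big|\Pr(A|\sigma^K)-p\big|\le2r2^{-K}\;.
\]
Letting $K\to\infty$ shows that $B$ is independent of $\sigma(X_1^\infty)$, and hence of itself.
\end{IEEEproof}

\section{Proof of Theorems~\ref{thm:low} and~\ref{thm:high}}

Adjacent blocks may be strongly dependent, so a single polarization step need not square anything. We therefore take $\ell$ steps at once and use only every other block. This costs a constant factor in the exponent per $\ell$ steps, which is negligible for large $\ell$. The analysis of a large kernel through its distance properties follows~\cite{KSU,General}.

Fix $\ell\ge7$ and $L=2^\ell$, and put $r(w)=\max\{1,2^{w-3}\}$. Constants denoted by $C$ are at least $1$ and depend only on $\ell$ and $\psi$. Let $f_1,\dots,f_r$, with $r\le L$, be $[0,1]$-valued functions of $W$ on distinct, pairwise non-adjacent blocks of length $N$, each with mean at most $p$. Then
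\begin{equation}\label{eq:product}
E[f_1\cdots f_r]\le\psi^L\big(p^r+La(N)\big)\;.
\end{equation}
Indeed, list the blocks from left to right. Integrating over level sets gives $E[f_1\cdots f_r]\le\psi E[f_1]E[f_2\cdots f_r]+a(N)$, and we iterate.

\begin{lemm}\label{lem:low}
For $\bb\in\{0,1\}^n$ and $\cc\in\{0,1\}^\ell$, we have $P_e^{\bb\cc}\le C\max\{(P_e^\bb)^{r(|\cc|)},a(N)\}$.
\end{lemm}

\begin{IEEEproof}
Guess each $U_t^\bb$ optimally from $Q_t^\bb$. Among the vectors in $\{0,1\}^L$ that are consistent with $(U^{\bb\cc'})_{\cc'<\cc}$, take one nearest to the guesses, and output entry $\cc$ of its transform. By \eqref{eq:rec}, this rule uses only $Q^{\bb\cc}$. If it errs, then by Lemma~\ref{lem:weights}(a) the chosen vector is at distance at least $2^{|\cc|}$ from the true one. So at least $2^{|\cc|-1}$ guesses are wrong, and at least $r(|\cc|)$ of these have block numbers of equal parity. Apply \eqref{eq:product} and a union bound.
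\end{IEEEproof}

For the high-entropy set we adapt an idea of Shuval and Tal~\cite{Fast}, who reveal the Markov state at both ends of a block. Having no state, we reveal $g$ symbols at each end, and increase $g$ whenever the index allows it. For $0\le g\le N/2$, let $\Gamma_t^g$ consist of the first $g$ and the last $g$ symbols of $W$ in block $t$, and define
\[
G^\bb(g)=1-H(U^\bb|Q^\bb,\Gamma_1^g)\;\ge\;G^\bb(0)=1-H^\bb\;.
\]

\begin{lemm}\label{lem:high}
Let $M(0)<\infty$. There are numbers $\Delta^\bb(g)\ge0$ with
\begin{equation}\label{eq:budget}
\sum_{\bb\in\{0,1\}^n}\Delta^\bb(g)\le4LM(g)
\end{equation}
for which the following holds. Given $\cc\in\{0,1\}^\ell$, let $w=\ell-|\cc|$. Put $g'=g$ if $w\le2$, and $g'=N$ if $w\ge3$. Then
\[
G^{\bb\cc}(g')\le C\max\big\{G^\bb(g)^{r(w)},\;a(N)+\Delta^\bb(g)\big\}\;.
\]
\end{lemm}

\begin{IEEEproof}
Write $\mathbf X_t,\mathbf Y_t,\mathbf W_t$ for the symbols in block $t$. We use two choices of side information $T_1,\dots,T_L$. In the first, $T_t=(\mathbf Y_t,\Gamma_t^g)$ for all $t$. The second is the same, except that $T_1=\mathbf W_1$ and $T_L=\mathbf W_L$. For either choice, let $R_t=(Q_t^\bb,T_t)$. Let $P$ be the conditional law of $(U_1^\bb,\dots,U_L^\bb)$ given $R_1^L$, and let $\tilde P$ be the product of the conditional laws of $U_t^\bb$ given $R_t$. Put
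\[
\Delta=E\,D(P\|\tilde P)=\sum_tH(U_t^\bb|R_t)-H(U_1^\bb,\dots,U_L^\bb|R_1^L)\;.
\]
By the chain rule, the sum of $\Delta$ over $\bb$ is
\[
\sum_tH(\mathbf X_t|T_t)-H(\mathbf X_1^L|T_1^L)=\sum_{t=2}^L\Big[I(\mathbf X_1^{t-1},T_1^{t-1};\mathbf X_t,T_t)-I(T_1^{t-1};T_t)\Big]\;.
\]
Each bracket is at most
\[
M(0)-I(W_{1-g}^0;W_1^g)=M(g)+I(W_{-\infty}^{-g};W_1^g|W_{1-g}^0)\le2M(g)\;.
\]
We define $\Delta^\bb(g)$ as the sum of the two values of $\Delta$, and \eqref{eq:budget} follows.

\emph{Case 1}: $w\le2$. Take the first choice. It determines the $g$ symbols at each end of the combined block. By \eqref{eq:rec} and the chain rule,
\[
G^{\bb\cc}(g)\le1-H(U^{\bb\cc}|Q^{\bb\cc},T_1^L)\le L-H(U_1^\bb,\dots,U_L^\bb|R_1^L)=LG^\bb(g)+\Delta\;.
\]

\emph{Case 2}: $w\ge3$. Take the second choice, which determines $N$ symbols at each end. Let $P(v,u)$ be the probability under $P$ that the entries of the transform before $\cc$ equal $v$ and that entry $\cc$ equals $u$. Put $z(P)=\sum_v(\sqrt{P(v,0)}-\sqrt{P(v,1)})^2$, and likewise for $\tilde P$. Then $Ez(P)=1-Z(U^{\bb\cc}|Q^{\bb\cc},T_1^L)$. The triangle inequality and the bound $\sum(\sqrt P-\sqrt{\tilde P})^2\le D(P\|\tilde P)$ give $z(P)\le2z(\tilde P)+4D(P\|\tilde P)$. Thus, by \eqref{eq:params},
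\begin{equation}\label{eq:hell}
G^{\bb\cc}(N)\le4Ez(\tilde P)+8\Delta\;.
\end{equation}
Let $\xi_t$ be the bias of $U_t^\bb$ given $R_t$. Expanding the indicator of $v$ in characters, and using that $\tilde P$ is a product law, we get
\[
z(\tilde P)\le\sum_v|\tilde P(v,0)-\tilde P(v,1)|\le\sum_{f:\,\tp(f)=\cc}\ \prod_{t:\,f_{t-1}=1}|\xi_t|\;.
\]
By Lemma~\ref{lem:weights}(b), each product has at least $2^w$ factors. Discard $t=1$ and $t=L$, and keep the larger parity class. At least $2^{w-1}-1\ge2^{w-2}$ factors remain, and by \eqref{eq:params} each has mean at most $\sqrt{2G^\bb(g)}$. Hence \eqref{eq:product} gives
\[
Ez(\tilde P)\le(2\psi)^L\Big(\big(2G^\bb(g)\big)^{2^{w-3}}+La(N)\Big)\;.
\]
Substituting this in \eqref{eq:hell} completes the proof.
\end{IEEEproof}

Both lemmas lead to a recursion of the kind studied by Ar\i kan and Telatar~\cite{AT}, but with an error term. We solve it in the appendix.

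\begin{lemm}\label{lem:recursion}
Let $F$ be an event. For each starting level $m$, put $N_j=2^{m+j\ell}$, and let $x_j\in[0,1]$, $e_j\ge0$ and $w_j$, $j\ge0$, be random variables that may depend on $m$. Assume that the $w_j$ are i.i.d.\ $\mathrm{Binomial}(\ell,1/2)$, and that
\[
x_{j+1}\le C\max\{x_j^{r(w_j)},e_j\}\;.
\]
Assume also that $x_0\to0$ a.s.\ on $F$ as $m\to\infty$, and that $Ee_j=O(N_j^{-c_0})$ for some $c_0>0$, uniformly in $j$ and $m$. Then there are events $F_m\subseteq F$ with $\Pr(F\setminus F_m)\to0$ such that, for each large $m$ and as $j\to\infty$:
\begin{enumerate}[(a)]
\item If $e_j\le2^{-N_j^{\gamma-o(1)}}$ a.s., then $x_j\le2^{-N_j^{\gamma'-o(1)}}$ a.s.\ on $F_m$, where $\gamma'=\min\{\gamma,\frac12-\frac3\ell\}$.
\item If $N_j^ce_j\to0$ in probability, then $N_j^cx_j\one_{F_m}\to0$ in probability.
\end{enumerate}
\end{lemm}

\begin{IEEEproof}[Proof of Theorems~\ref{thm:low} and~\ref{thm:high}]
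By polarization and \eqref{eq:params}, the fractions cannot exceed the stated values, so we need only lower bounds. In the parts (a), choose $\ell$ with $\frac12-\frac3\ell>\beta$. Let $\bb_j=B_1\cdots B_{m+j\ell}$, and let $\cc_j$ be the next $\ell$ bits.

For Theorem~\ref{thm:low}, take $F=\{H_\infty=0\}$, $x_j=P_e^{\bb_j}$, $w_j=|\cc_j|$ and $e_j=a(N_j)$. The hypotheses of Lemma~\ref{lem:recursion} hold by Lemma~\ref{lem:low} and \eqref{eq:params}.

For Theorem~\ref{thm:high}, take $F=\{H_\infty=1\}$ and $w_j=\ell-|\cc_j|$. Let $g_0=0$. Let $g_{j+1}=N_j$ if $w_j\ge3$, and $g_{j+1}=g_j$ otherwise. Put
\[
x_j=G^{\bb_j}(g_j)\ge1-Z^{\bb_j}\;,\qquad e_j=a(N_j)+\Delta^{\bb_j}(g_j)\;.
\]
The recursion holds by Lemma~\ref{lem:high}, and $x_0=1-H_m\to0$ on $F$. For each fixed $g$, \eqref{eq:budget} gives $E\Delta^{\bb_j}(g)\le4LM(g)/N_j$. Since $g_j$ takes at most $j+1$ values, $Ee_j\le a(N_j)+4L(j+1)M(0)/N_j$, which is $O(N_j^{-c_0})$ for some $c_0>0$. Next, with $\pi=\Pr(w_0\le2)<1$,
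\begin{equation}\label{eq:fresh}
\Pr(g_j<N_{j-s})\le\pi^s\;,\qquad1\le s\le j\;.
\end{equation}
In case (a), \eqref{eq:fresh} and the Borel--Cantelli lemma give $g_j=N_j^{1-o(1)}$ a.s. Hence $e_j\le a(N_j)+4LM(g_j)\le2^{-N_j^{\gamma-o(1)}}$. In case (b), for fixed $s$,
\[
E\big[e_j\one\{g_j\ge N_{j-s}\}\big]\le a(N_j)+4LsM(N_{j-s})/N_j=o(N_j^{-c})\;.
\]
Together with \eqref{eq:fresh}, this shows that $N_j^ce_j\to0$ in probability.

In each case, apply Lemma~\ref{lem:recursion} with $\ell$ consecutive values of $m$, which cover all large levels $n$, and then let $m\to\infty$. The lower limit of the fraction in question is at least $\Pr(F)$. For Theorem~\ref{thm:low}(a) we also use $Z\le2\sqrt{P_e}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:psi}]
Take $W=(X,Y)$. The process polarizes because $\alpha(k)\le\psi_k-1$. With $\psi=2$ we have $a(k)=0$ for large $k$, which gives (a). If $\mathcal Y$ is finite, then $M(0)\le\log\psi_k+k\log(2|\mathcal Y|)<\infty$ for large $k$. Whenever $M(0)<\infty$ we have $M(k)/k=o(1/k)$, so Theorem~\ref{thm:high}(b) gives (b).

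For (c), apply (b) to $X$ alone, with $\epsilon$ tending to $0$ slowly enough. Intersect the resulting set of indices with the set in (a). The intersection has at least $(\mathcal H_X-\HXY-o(1))N$ elements, and both sums over it vanish by \eqref{eq:params}. Discard any surplus.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:false}}

By Lemma~\ref{lem:weights}(c), every $U_i$ is a shift of one of the parities $(1+z)^j$, $j<N$. There are so few of these that all of them can be given a polynomially small bias without harming the mixing.

\begin{IEEEproof}[Proof of (a)]
Let $J_t$ be i.i.d., equal to $j\ge1$ with probability $p_j=1/(4j^3)$, and to $0$ otherwise. If $J_t=0$, let $X_t$ be a new fair bit. If $J_t=j\ge1$, choose $X_t$ so that
\begin{equation}\label{eq:check}
\sum_{i=0}^j\binom jiX_{t-i}=0\pmod2\;.
\end{equation}
Start from the all-zero past, and take a limit point of the Ces\`aro averages of the shifted laws. The transition probabilities are continuous in the past, so we obtain a stationary source with the same transition probabilities. They lie in $[1/4,3/4]$, and thus $\mathcal H_X>0$.

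Before the limit is taken, $X$ is a linear image of fair bits once the $J$'s are given. So every parity has conditional bias $0$ or $1$, and the parity in \eqref{eq:check} has bias at least $p_j$. This bound passes to the limit. By Lemma~\ref{lem:weights}(c), $E(-1)^{U_i}\ge1/(4N^3)$ for $i<N$, and \eqref{eq:params} gives the claimed inequality.

Mixing follows from a standard coupling (cf.~\cite{BFG}). Let $v_i=\sum_{j>i}p_j$, so that $\sum_{i\ge0}v_i=\pi^2/24<1/2$. If two pasts agree in their last $i$ symbols, their transition probabilities differ by at most $v_i$. Hence, if they agree in their last $m$ symbols, the probabilities they give to any future event differ by a factor of at most $\rho_m=\exp(4\sum_{i\ge m}v_i)$. In particular, $\psi_0\le e^2$.

Now run the source from any two pasts $x,x'$, coupling each step maximally. Conditioning on the previous disagreement shows that the probability of a disagreement at time $t$ is at most $d_t$, where $d_0=1$ and $d_t=\sum_{s<t}d_sv_{t-1-s}$. This sequence is summable because $\sum v_i<1$. For $B\in\sigma(X_{2m+1}^\infty)$, we split according to whether the two runs agree on $[m+1,2m]$ and get
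\[
\Pr(B|x)\le\Big(\rho_m+e^2\sum_{t>m}d_t\Big)\Pr(B|x')\;.
\]
The factor tends to $1$, so $\psi_k\to1$.
\end{IEEEproof}

The remaining parts share one construction, in which $Y$ occasionally announces a long parity and gives a faint hint of its value. Fix integers $4\le n_1<n_2<\cdots$ and numbers $\theta_k>0$ with $\sum_k\theta_k\le1/2$. Let $X_t$, $A_t$, $L_t$, $D_t$ be independent fair bits. We call the last three the marker, the label and the mask.

A \emph{window of order $k$} is an interval $I=[t-j,t]$ with $n+1\le j<N$, where $n=n_k$ and $N=2^n$. Windows of different orders are regarded as distinct. The window is \emph{active} if:
\begin{itemize}
\item its first marker is $0$;
\item its last $n+1$ markers are ones, and no other $n+1$ consecutive markers in it are all ones;
\item its last $n$ labels form the binary expansion of $j$.
\end{itemize}
Activity depends only on the markers and labels inside $I$. Once $A_{t-j}=A_{t-n-1}=0$, an earlier run of $n+1$ ones has probability at most $N2^{-n-1}=1/2$. Hence
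\begin{equation}\label{eq:active}
\frac1{16N^2}\le\Pr(I\text{ is active})\le\frac1{2N^2}\;.
\end{equation}
\emph{Distinct active windows of the same order are disjoint.} Indeed, they cannot share a right end, because of the labels. If one ended inside the other, then its final run of ones would either lie inside the other or cover the other's first marker.

For a window $I=[t-j,t]$ of order $k$, put
\[
\chi_I=(-1)^{\sum_{i=0}^j\binom jiX_{t-j+i}}\prod_{s\in I:\ s\equiv t\ (\mathrm{mod}\ 2^k)}(-1)^{D_s}\;.
\]
Let $\Theta_t$ be the sum of $\theta_k\chi_I$ over the active windows, of all orders $k$, that end at $t$. Then $|\Theta_t|\le1/2$. Given all of the above, let $O_t\in\{\pm1\}$ be independent with means $\Theta_t$, and set $Y_t=(A_t,L_t,D_t,O_t)$. The process $W=(X,Y)$ is stationary and has entropy rate at least $4+h_2(1/4)$. Since $|\mathcal Y|=16$, we have $\HXY\ge h_2(1/4)$.

\begin{lemm}\label{lem:mix}
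For $K\ge0$ and $g\ge K2^K$, we may take $\psi_g\le\exp(4\sum_{k>K}\theta_k)$. Also, $M(g)\le3\sum_{k:\,2^{n_k}>g}\theta_k$ for all $g$.
\end{lemm}

\begin{IEEEproof}
Given $W_{-\infty}^g$, the probability of $W_{g+1}^T$ is a constant times
\begin{equation}\label{eq:likelihood}
\prod_{t=g+1}^T(1+O_t\Theta_t)\;.
\end{equation}
Deleting a fixed family of windows from the $\Theta_t$ gives another probability kernel. Each deleted active window of order $k$ changes \eqref{eq:likelihood} by a factor between $e^{-2\theta_k}$ and $e^{2\theta_k}$.

To bound $M(g)$, delete the windows that contain both $0$ and $g+1$. They have $2^{n_k}>g$, and at most one of each order is active. The new kernel depends only on $W_1^g$. So $M(g)$ is at most the largest log-ratio of the two kernels, and the bound follows from $2\log e<3$.

To bound $\psi_g$, delete instead the windows of order above $K$ that contain both $g$ and $g+1$. We claim that, after averaging over $D_1^g$, the new kernel does not depend on $W_{-\infty}^0$. Given the claim, every conditional law of $W_{g+1}^T$ given $W_{-\infty}^0$ is within a factor $\exp(2\sum_{k>K}\theta_k)$ of one fixed law, and the bound follows.

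The claim is clear for $K=0$. For $K\ge1$, expand the product, and consider a nonzero term that includes a window containing $0$. The windows of this term that meet $[1,g]$ are active and contain $g$ and $g+1$. So they have distinct orders, all at most $K$, and one of them covers $[1,g]$. Their left ends cut $[1,g]$ into at most $K$ intervals, and one of these has length at least $2^K$. Among the windows covering that interval, let the one of largest order have order $k$ and right end $t$. Pick $s$ and $s'$ in the interval that are congruent to $t$ and to $t+2^{k-1}$ modulo $2^k$. This window uses $D_s$ but not $D_{s'}$, while every other window uses both or neither. Thus one of the two masks occurs an odd number of times, and the term averages to zero.
\end{IEEEproof}

\begin{lemm}\label{lem:slow}
For $N=2^{n_k}$ and $k\to\infty$, all but a vanishing fraction of the indices satisfy $1-Z^\bb\ge\theta_k^2N^{-\kappa-o(1)}$.
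\end{lemm}

\begin{IEEEproof}
Let $\mathcal J$ be the set of windows $[s+1,s+j+1]\subseteq[1,N]$ of order $k$ with $\tp(z^s(1+z)^j)=\bb$. Write $t(I)$ for the right end of $I$, and put
\[
V=\sum_{I\in\mathcal J}\one\{I\text{ is active}\}\,O_{t(I)}\chi_I\;,\qquad\lambda=\sum_{I\in\mathcal J}\Pr(I\text{ is active})\le1\;.
\]
By the definition of $\mathcal J$, the product $V(-1)^{U^\bb}$ is a function of $Q^\bb$. If $\xi$ is the bias of $U^\bb$ given $Q^\bb$, the Cauchy--Schwarz inequality therefore gives $(EV)^2\le EV^2\cdot E\xi^2$.

The $\chi_I$ are independent of the markers and labels, and $E[\chi_I\chi_{I'}]\in\{0,1\}$. Hence $EV\ge\theta_k\lambda$. The activity events of two distinct windows in $\mathcal J$ are either independent or mutually exclusive, so $EV^2\le\lambda+\lambda^2\le2\lambda$. By \eqref{eq:params} and \eqref{eq:active},
\[
1-Z^\bb\ge\frac{\theta_k^2\lambda}4\ge\frac{\theta_k^2|\mathcal J|}{64N^2}\;.
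\]
All but a vanishing fraction of the $\bb$ satisfy $\big||\bb|-n/2\big|\le n^{2/3}$ and end in at most $n^{2/3}$ ones. For these, and for large $n$, Lemma~\ref{lem:weights}(b) shows that the requirement $j\ge n+1$ holds automatically. Lemma~\ref{lem:weights}(d) then gives $|\mathcal J|\ge3^{n/2-o(n)}=N^{2-\kappa-o(1)}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of (b)--(d)]
By Lemma~\ref{lem:mix}, the process is always promptly $\psi$-mixing. For (b), take $n_k=k+3$ and $\theta_k=1/(4k^2)$. For (c), choose the $\theta_k$ so small that $\exp(4\sum_{k>K}\theta_k)\le1+\eta_g$ for all $K\ge0$ and $g<(K+1)2^{K+1}$, and then choose $n_k\ge1/\theta_k$. For (d), take $n_k=k+3$, and let $\theta_k$ be a small constant times $2^{-2^{\gamma n_k}}$. In each case the claim follows from Lemmas~\ref{lem:mix} and~\ref{lem:slow}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:sharp}}

In both parts the $X_t$ are independent fair bits.

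\begin{IEEEproof}[Proof of (a)]
We use long bursts. Since $\tau$ is convex and decreases to $0$, there are i.i.d.\ nonnegative integers $\rho_t$, independent of $X$, with $\Pr(\rho_t>j)=\tau(j)-\tau(j+1)$. Let $S_t=\sup_{s\le t}(\rho_s-t+s)$. Then $S_t=\max\{S_{t-1}-1,\rho_t\}$ and
\[
\tau(k)/2\le1-e^{-\tau(k)}\le\Pr(S_0>k)\le\tau(k)\;.
\]
In the first process, $Y_t$ is an erasure if $S_t>0$, and equals $X_t$ otherwise. In the second, the two cases are exchanged. In both, $0<\HXY<1$ and $W=(X,Y,S)$ is Markov, so $M(1)=0$. Also $M(0)\le H(S_0)<\infty$, because $E\log(1+S_0)<\infty$.

Unless $S_0>k$, the symbols $W_{k+1}^\infty$ agree with a fixed function of $(X_t,\rho_t)_{t\ge1}$. Hence $\alpha(k)\le2\tau(k)$. Finally, if $S_0>N$, then all of $X_1^N$ is erased in the first process and revealed in the second. This gives the two lower bounds.
\end{IEEEproof}

\begin{IEEEproof}[Proof of (b)]
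We hide the bursts by secret sharing. Choose increasing powers of two $N_k\ge2^{k+2}$, $k\ge1$, with $\eta_{N_k}\le4^{-k-2}$. Independently flag each interval $I$ of length $(1-2^{-k})N_k$ with probability $q_k=2^{-k-1}N_k^{-2}$. Give each position of $I$ a share in $\{0,1\}^I$. If $I$ is not flagged, its shares are independent and uniform. If it is flagged, they are uniform subject to summing to $X_I$. Let $Y_t$ list all shares at position $t$, and the flags of the intervals that start at $t$.

Any proper subset of the shares of an interval is uniform and independent of $X$, the flags, and the shares of other intervals. Omitting position $1$ therefore makes past and future independent, so $\psi_1=1$. Past and future also become independent, with no gap, if we redraw uniformly all shares of the intervals that contain both $0$ and $1$. The relative entropy of the true law with respect to this one bounds $M(0)$, and is at most $\sum_kN_k\cdot q_k\cdot N_k=1/2$. A position lies in a flagged interval with probability less than $1/2$, so $\HXY>0$.

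Let $N=N_k$, and let $\mathcal E$ be the event that $[1,N]$ contains a flagged interval of length $(1-2^{-k})N$. It is determined by $Y_1^N$, and $\Pr(\mathcal E)\ge\frac122^{-k}Nq_k=4^{-k-1}/N$. Given $\mathcal E$, the entropies $H(U_i|Q_i,\mathcal E)$ sum to at most $2^{-k}N$. So all but a fraction $2^{1-k}$ of them are at most $1/2$. For those indices, \eqref{eq:params} gives $1-Z(U_i|Q_i)\ge\Pr(\mathcal E)/4\ge\eta_N/N$.
\end{IEEEproof}

\section{Appendix}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:weights}]
We use induction on $n$, the case $n=0$ being trivial. The entries with $b_1=0$ form the transform of $x_t^-=x_{2t-1}+x_{2t}$, and those with $b_1=1$ form the transform of $x_t^+=x_{2t}$. This gives (c). It also gives (a): the weight of $x$ is at least that of $x^-$, and if $x^-=0$ then it is twice that of $x^+$.

Write $f(z)=p(z^2)+zq(z^2)$, so that $\langle f,x\rangle=\langle p,x^-\rangle+\langle p+q,x^+\rangle$. If $p=q$, then $\tp(f)$ is $0$ followed by $\tp(p)$, and $f$ has twice the weight of $p$. Otherwise $\tp(f)$ is $1$ followed by $\tp(p+q)$, and $f$ has at least the weight of $p+q$. This gives (b).

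For (d), let the pair $(s,j)$ have top index $\bb$. By the rule just stated, $(2s,2j+1)$ has top index $0\bb$. The pairs $(2s,2j)$ and $(2s+1,2j)$ have top index $1\bb$, and so does $(2s+1,2j-1)$ if $j\ge1$. All pairs obtained in this way are distinct. By (b), we have $j\ge1$ whenever $\bb$ contains a zero. Hence the count is at least tripled by each one that precedes the last zero, and it never decreases.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:recursion}]
Put $R_{j,J}=\prod_{i=j}^{J-1}r(w_i)$ and $\Sigma_j=\sum_{J>j}1/R_{j,J}$. The $\Sigma_j$ are identically distributed, and they have finite mean because $E[1/r(w_0)]<1$. Applying the increasing maps $y\mapsto Cy^{r(w_i)}$ for $i=j,\dots,J-1$ takes $y$ to at most $(C^{\Sigma_j}y)^{R_{j,J}}$. Unrolling the recursion therefore gives
\begin{equation}\label{eq:unroll}
x_J\le\max_{0\le j\le J}y_j^{R_{j,J}}\;,\qquad y_0=C^{\Sigma_0}x_0\;,\qquad y_j=C^{1+\Sigma_j}e_{j-1}\quad(j\ge1)\;.
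\end{equation}
Let $F_m$ be the part of $F$ on which $y_0\le1/2$ and $y_j\le N_j^{-c_0/4}$ for all $j\ge1$. We have $\Pr(F\cap\{y_0>1/2\})\to0$, since the law of $\Sigma_0$ does not depend on $m$. The sums over $j$ of $\Pr(e_{j-1}>N_j^{-c_0/2})$ and of $\Pr(C^{1+\Sigma_j}>N_j^{c_0/4})$ also tend to $0$ as $m\to\infty$, the first by Markov's inequality and the second because $E\Sigma_0<\infty$. Hence $\Pr(F\setminus F_m)\to0$. Fix $m\ge4/c_0$, so that all $y_j\le1/2$ on $F_m$.

By the strong law of large numbers, a.s.,
\begin{equation}\label{eq:slln}
\log R_{j,J}=\nu(J-j)+o(J)\quad\text{uniformly in }j\le J\;,\qquad\nu=E\log r(w_0)\ge\ell/2-3>0\;.
\end{equation}

For (a), the Borel--Cantelli lemma gives $\Sigma_j=o(j)$ a.s. So on $F_m$ we have $\log\log(1/y_j)\ge\gamma\ell j-o(J)$, uniformly in $j\le J$. By \eqref{eq:unroll} and \eqref{eq:slln}, $\log\log(1/x_J)\ge\min\{\gamma\ell,\nu\}J-o(J)$, as required.

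For (b), fix $s$ and split the maximum in \eqref{eq:unroll} into three ranges, working on $F_m$. The terms with $j\le J/2$ are at most $2^{-R_{\lceil J/2\rceil,J}}$, which is $o(N_J^{-c})$ a.s.\ by \eqref{eq:slln}. The terms with $J/2<j\le J-s$ are at most $N_J^{-c_0R_{J-s,J}/8}$. This is at most $N_J^{-2c}$ unless $R_{J-s,J}<16c/c_0$, an event whose probability does not depend on $J$ and tends to $0$ as $s\to\infty$. Each of the last $s$ terms is at most $y_j$, and for these $N_J^cy_j\to0$ in probability. Let $J\to\infty$, and then $s\to\infty$.
\end{IEEEproof}

\end{document}
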